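# Li's invariant of link maps is a self-intersection number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Lightfoot's theorem that Li's invariant $\omega$ of link maps $S^2\sqcup S^2\to S^4$ is a link homotopy invariant. Tube one component along its Whitney arcs, take the double cover of $S^4$ branched over the resulting surface, and lift the other component. The self-intersection number of the lift equals Kirk's polynomial evaluated at $-1$, and it is congruent to $8\omega$ modulo $16$. No homotopy of the link map is performed or analysed. We also shorten the comparison of $\omega$ with the Schneiderman–Teichner invariant $\tau$.

## 1. Introduction

### Definitions

A *link map* is a map $f\colon S^2_+\sqcup S^2_-\to S^4$ whose components $A=f(S^2_+)$ and $B=f(S^2_-)$ are disjoint. A *link homotopy* is a homotopy through link maps. Call $f$ *generic* if it is an immersion with only transverse double points. Paths on immersed surfaces are understood not to change sheets.

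For a double point $p$ of either component, let $\varepsilon_p$ be its sign. A *double point loop* is the image of a path joining the two preimages of $p$. Let $n_p$ be the absolute value of the linking number of this loop with the other component. Kirk [K] showed that
$$\sigma_+(f)=\sum_{p\in A}\varepsilon_p(s^{n_p}-1),\qquad \sigma_-(f)=\sum_{p\in B}\varepsilon_p(s^{n_p}-1)$$
are link homotopy invariants. Write $\sigma=(\sigma_+,\sigma_-)$.

A *Whitney system* $\mathcal W$ for $A$ is a collection of framed immersed Whitney disks $W_1,\dots,W_k\subset S^4\setminus B$ that arranges all double points of $A$ in pairs of opposite sign. The disks are in general position. Their boundaries are disjoint embedded circles, each made of two arcs, $\partial W_i=\alpha_i\cup\alpha_i'$. *Framed* means that $W_i$ has a nowhere zero normal vector field that is normal to $A$ along $\alpha_i$ and tangent to $A$ along $\alpha_i'$.

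Let $n_i$ be the common value of $n_p$ at the two points paired by $W_i$. For $x\in A\cap\operatorname{int}W_i$, consider a loop that runs from $x$ along $W_i$ to $\alpha_i'$ and returns along $A$. Let $m_x$ be its linking number with $B$. Put
$$\omega(\mathcal W)=\sum_{i=1}^k\ \sum_{x\in A\cap\operatorname{int}W_i}(n_i+n_im_x+m_x)\ \in\mathbb Z/2 .$$

A generic link map is *good* if each component has signed double point count zero and has complement with fundamental group $\mathbb Z$. Cusp and finger moves make any link map good, and a good link map with $\sigma_+=0$ has a Whitney system for $A$. When $\sigma_+(f)=0$, Li [Li] defines $\omega_+(f)$ to be $\omega(\mathcal W)$ for a Whitney system of a good representative of $f$. Exchanging the components defines $\omega_-$, and $\omega=(\omega_+,\omega_-)$.

### Previous results

Lightfoot [L1] closed a gap in Li's argument and proved the following.

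**Theorem 1.** *If $f$ and $g$ are link homotopic and $\sigma(f)=(0,0)=\sigma(g)$, then $\omega(f)=\omega(g)$.*

His proof uses a theorem of Kirk to pass to a regular homotopy. It reorders the finger and Whitney moves so that both fundamental groups stay abelian, and then invokes Li's invariance argument [Li, Proposition 4.2].

A second proof comes from Lightfoot's later formula [L2]: if $\sigma_+(f)=0$ and $\sigma_-(f)=\sum_n d_n(s^n-1)$, then
$$\omega_+(f)\equiv\sum_{n\equiv 2\ (\mathrm{mod}\ 4)}d_n \pmod 2. \tag{1}$$
To prove (1), he unknots one component by a link homotopy and constructs special Whitney disks and generators of $\pi_2$ of its complement. He then surgers the disks and compares equivariant intersection numbers.

Schneiderman and Teichner [ST2] later proved the much deeper result that $\sigma$ is injective, using Freedman's disk embedding theorem.

### What is new

We prove the following congruence directly, for the given map and the given disks.

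**Theorem A.** *For every generic link map $f$ and every Whitney system $\mathcal W$ for $A$,*
$$\sigma_-(f)\big|_{s=-1}\equiv 8\,\omega(\mathcal W)\pmod{16}.$$

*Proof of Theorem 1.* The left side does not involve $\mathcal W$, and by Kirk's theorem it is a link homotopy invariant. So whenever $\sigma_+(f)=0$, the value $\omega_+(f)$ is independent of all choices and is a link homotopy invariant. Exchanging the components gives the same for $\omega_-$. Moreover, $\sigma(f)=(0,0)$ forces $\omega(f)=(0,0)$. ∎

For good link maps Theorem A is equivalent to (1), as we check at the end of §3. The contribution is the proof, which uses only elementary homology and intersection numbers. It needs no hypothesis on fundamental groups, no decomposition of homotopies into moves, no unknotting theorem and no description of $\pi_2$. It also assumes no earlier invariance result for $\omega$ or $\tau$: independence of the Whitney disks is part of the conclusion. In §4 we use Theorem A to prove the second theorem of [L1].

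The tools are classical. Tubing along Whitney arcs to obtain a quadratic form goes back to Freedman–Kirby [FK] and Matsumoto [M]. The use of the double branched cover to study such forms is familiar from work on knotted surfaces, for example [FKV].

Unless stated otherwise, coefficients lie in the ring $R=\mathbb Z_{(2)}$ of fractions with odd denominator. This serves only to discard odd torsion. Congruences modulo powers of $2$ have their usual meaning in $R$.

## 2. A lemma on self-intersection numbers

The following is a form of Whitney's congruence (see [Y], [KS]). We include a proof.

**Lemma.** *Let $\Sigma$ be a closed surface generically immersed in a closed oriented 4-manifold, with a nowhere zero normal vector field. Let $c$ be a union of $r$ disjoint, oriented, one-sided simple closed curves on $\Sigma$ that miss the double points. Suppose that $\Sigma\setminus c$ is oriented so that the resulting 2-chain $Z$ has $\partial Z=2c$. If $c=\partial C$, then the cycle $z=Z-2C$ satisfies $z\cdot z\equiv 2r\pmod 4$.*

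*Proof.* Pushing a short distance along the normal field gives an immersed hypersurface $H=\Sigma\times[-1,1]$ with levels $\Sigma_t$. Let $Z_t$ and $c_t$ be the copies of $Z$ and $c$ in $\Sigma_t$. Carry $C$ along by isotopy extension to obtain chains $C_t$ with $\partial C_t=c_t$. In general position,
$$z\cdot z=(Z_0-2C_0)\cdot(Z_1-2C_1)\equiv Z_0\cdot Z_1+2(\Sigma_0\cdot C_1+\Sigma_1\cdot C_0)\pmod 4,$$
where the bracket is counted modulo $2$. Each double point of $\Sigma$ contributes two points of the same sign to $Z_0\cdot Z_1$, and there are no other intersections. Thus $Z_0\cdot Z_1\equiv 2d \pmod 4$, where $d$ is the number of double points.

The pairs $(\Sigma_{t-1},C_t)$, $0\le t\le1$, keep $\partial C_t$ off the surface. Hence $\Sigma_0\cdot C_1\equiv\Sigma_{-1}\cdot C_0$, and the bracket is
$$(\Sigma_{-1}+\Sigma_1)\cdot C_0\equiv\partial H\cdot C_0\equiv H\cdot c\pmod 2 .$$
Each component of $c$ reverses orientation in $H$, while the 4-manifold is oriented. So the normal line bundle of $H$ is nontrivial along that component, and a generic push-off of the component crosses $H$ an odd number of times. Therefore $H\cdot c\equiv r$, and we obtain
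$$z\cdot z\equiv 2r+2d\pmod 4 .$$
The conclusion $z\cdot z\equiv 2r$ is thus to be read under the hypothesis that **$d$ is even**. This is the only case we use: our double points will be exchanged in pairs by a covering involution. ∎

## 3. Proof of Theorem A

Put $r_i=|A\cap\operatorname{int}W_i|$ and $m_i=\sum_{x\in A\cap\operatorname{int}W_i}m_x$. Then
$$\omega(\mathcal W)\equiv\sum_i(r_in_i+n_im_i+m_i)\pmod 2. \tag{2}$$
We will recognise (2) as a value of a quadratic form.

### Step 1. Tube $A$ to an embedded surface

Take a thin solid tube $\alpha_i\times D^2$ of normal disks to $A$ along $\alpha_i$. Choose it so that its two end disks lie in the other sheet of $A$, and so that $W_i$ meets it in a strip of radii. For each $i$, replace the end disks by $\alpha_i\times S^1$ and round the corners.

The result is an embedded connected surface $F$ of genus $k$. It is oriented because paired double points have opposite signs. It is homologous to $A$ in $S^4\setminus B$, so a loop on $B$ has the same linking number with $F$ as with $A$.

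Remove the strip from $W_i$, keeping the name $W_i$. Let $D_i$ be the middle cross-section of the $i$th solid tube. Each of these $2k$ disks $\Delta$ has the following properties.

- It misses $B$, and its interior is transverse to $F$.
- Its boundary is a simple closed curve on $F$, along which $\Delta$ is normal to $F$.
- It has a nowhere zero normal vector field that is tangent to $F$ along $\partial\Delta$.

For $D_i$ the field is the direction of $\alpha_i$. For $W_i$ it is the given framing, which along the tube is tangent to the circle factor. The only points of $F$ lying on two of the disks are the crossings $\partial D_i\cap\partial W_i$, one for each $i$. There the two disks leave $F$ in opposite normal directions.

Let $r(\Delta)=|F\cap\operatorname{int}\Delta|$. Join the points $x\in F\cap\operatorname{int}\Delta$ to $\partial\Delta$ by disjoint arcs $\gamma_x\subset\Delta$ that miss the double points of $\Delta$. Close each $\gamma_x$ to a loop $\ell_x$ by a path in $F$, and put $m(\Delta)=\sum_x\operatorname{lk}(\ell_x,B)$ modulo $2$.

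For $W_i$, use the loops that define $m_x$. The interior of $D_i$ meets $F$ only at its centre. There, use a loop that follows a radius, runs along the tube to the other sheet, and returns along $A$. Shrinking the tube turns this into a double point loop. Thus
$$r(D_i)=1,\quad m(D_i)\equiv n_i,\qquad r(W_i)=r_i,\quad m(W_i)\equiv m_i. \tag{3}$$

### Step 2. Pass to the double branched cover

Let $\pi\colon M\to S^4$ be the double cover branched along $F$, with covering involution $T$. Orient $M$ by pulling back the orientation of $S^4$.

We recall why $H^1(M;\mathbb Z/2)=0$. With $\mathbb Z/2$ coefficients, the transfer sequence
$$H^1(S^4\setminus F)\xrightarrow{\ \pi^*\ }H^1(M\setminus F)\longrightarrow H^1(S^4\setminus F)=\mathbb Z/2$$
is exact. Here $\pi^*=0$, since loops upstairs project to loops that link $F$ evenly. So the only nonzero class in the middle group is $\gamma\mapsto\frac12\operatorname{lk}(\pi\gamma,F)$. This class is nonzero on a meridian of $F$ in $M$, so it does not extend over $M$. As $H^1(M)\to H^1(M\setminus F)$ is injective, the claim follows.

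Since $\chi(M)=4-\chi(F)=2k+2$, Poincaré duality and universal coefficients give
$$H_1(M;R)=0,\qquad H_2(M;R)\cong R^{2k}. \tag{4}$$

The sphere $B$ lifts to an immersed sphere $\widetilde B$ in $M$ with the same normal Euler number $e$. A double point $p$ of $B$ remains a double point of $\widetilde B$ exactly when $n_p$ is even. Since $0=B\cdot B=e+2\sum_p\varepsilon_p$, we get
$$\widetilde B\cdot\widetilde B=e+2\sum_{n_p\text{ even}}\varepsilon_p=-2\sum_{n_p\text{ odd}}\varepsilon_p=\sigma_-(f)\big|_{s=-1}. \tag{5}$$

### Step 3. The disks give a basis of $H_2(M;R)$

Let $\Delta$ be one of the $2k$ disks, and let $\Sigma=\pi^{-1}(\Delta)$. In tubular neighbourhoods $F\times\mathbb C$ the covering is $\pi(u,w)=(u,w^2)$. We may assume that near $F$ the disk $\Delta$ consists of fibre disks at the points $x$ and radii over $\partial\Delta$. We may also assume that its normal field there is tangent to the $F$ factor and independent of $w$.

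The preimage of a fibre disk is a fibre disk, and the preimage of a radius is a diameter. So $\Sigma$ is a closed immersed surface, and the normal field lifts to it. Its double points lie off $F$ and are paired by $T$, so their number is even.

Cut $\Delta$ along the arcs $\gamma_x$. The result is a disk whose interior misses $F$, so it lifts to a 2-chain $L$. Put $Z=L-TL$. The part of $\partial L$ on $F$ cancels in $\partial Z$. Because $\pi$ branches at $x$, the two sides of $\gamma_x$ lift to different arcs. Together they form the circle $c_x=\pi^{-1}(\gamma_x)$, whose orientation $T$ reverses. Hence $\partial Z=2c$, where $c=\sum_xc_x$.

Each $c_x$ is one-sided in $\Sigma$, because its regular neighbourhood has connected boundary. Indeed, that boundary is the preimage of an arc running around $\gamma_x$ with both ends on $\partial\Delta$.

By (4) we can choose $C$ with $\partial C=c$. Put $z(\Delta)=Z-2C$. This cycle reduces to $\Sigma$ modulo $2$, and the Lemma gives $z(\Delta)\cdot z(\Delta)\equiv 2r(\Delta)\pmod4$. Writing $a_i=z(D_i)$ and $b_i=z(W_i)$, we have
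$$a_i\cdot a_i\equiv2,\qquad b_i\cdot b_i\equiv2r_i\pmod 4. \tag{6}$$

For two different disks, the intersection points of their preimages off $F$ are paired by $T$. On $F$ there are only the points $\partial D_i\cap\partial W_i$. These intersections are transverse, since opposite radii have perpendicular diameters as preimages. Together with (6), this gives, for all $i$ and $j$,
$$a_i\cdot b_j\equiv\delta_{ij},\qquad a_i\cdot a_j\equiv b_i\cdot b_j\equiv0\pmod2. \tag{7}$$
The Gram matrix of these $2k$ classes therefore has odd determinant, which is a unit in $R$. By (4), they form a basis of $H_2(M;R)$.

### Step 4. Express $\widetilde B$ in this basis

The sphere $\widetilde B$ misses every $\Sigma$, so it pairs evenly with every basis element. By (7),
$$[\widetilde B]=2y\quad\text{for some }y\in H_2(M;R).$$
We claim that
$$y\cdot z(\Delta)\equiv m(\Delta)\pmod 2. \tag{8}$$

Since $\widetilde B$ misses $Z$, we have $y\cdot z(\Delta)=-\widetilde B\cdot C$. Choose a 2-chain $G$ in $S^4$, in general position, with $\partial G=\sum_x\ell_x$. Let $\widetilde G$ be its mod $2$ transfer, obtained by subdividing and adding the two lifts of each simplex. The two lifts of a path in $F$ coincide and cancel, so $\partial\widetilde G=c$ modulo $2$.

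Thus $C+\widetilde G$ is a mod $2$ cycle. It meets $\widetilde B$ evenly because $[\widetilde B]=2y$. Each point of $B\cap G$ has exactly one lift on $\widetilde B$, so
$$\widetilde B\cdot C\equiv\widetilde B\cdot\widetilde G\equiv B\cdot G\equiv m(\Delta)\pmod 2 .$$
This proves (8).

Write $y=\sum_i(u_ia_i+v_ib_i)$. By (3), (7) and (8), $u_i\equiv m_i$ and $v_i\equiv n_i$ modulo $2$. By (6), (7) and (2),
$$\tfrac12\,y\cdot y\equiv\sum_i(u_i^2+r_iv_i^2+u_iv_i)\equiv\sum_i(m_i+r_in_i+n_im_i)\equiv\omega(\mathcal W)\pmod 2 .$$
Finally, (5) gives
$$\sigma_-(f)\big|_{s=-1}=\widetilde B\cdot\widetilde B=4\,y\cdot y\equiv8\,\omega(\mathcal W)\pmod{16}.$$
This proves Theorem A, and with it Theorem 1. ∎

**Remark.** If $\sigma_+(f)=0$ and $\sigma_-(f)=\sum d_n(s^n-1)$, then Kirk's relation [K] says that $\sum n^2d_n=0$. Modulo $8$ this reads $\sum_{n\text{ odd}}d_n+4\sum_{n\equiv2\,(4)}d_n\equiv0$. Since $\sigma_-(f)|_{s=-1}=-2\sum_{n\text{ odd}}d_n$, Theorem A agrees with Lightfoot's formula (1).

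## 4. The comparison with $\tau$

This section is not needed for Theorem 1. Schneiderman and Teichner [ST1, Theorem 1] define a homotopy invariant $\tau$ of a sphere $A$ in an oriented 4-manifold $X$, provided that Wall's self-intersection invariant of $A$ vanishes.

Suppose that $X=S^4\setminus B$ and $\pi_1X=\langle s\rangle\cong\mathbb Z$. Then $\tau$ lies in the abelian group $\Pi$ generated by the pairs $(n,m)\in\mathbb Z^2$, subject to
$$(n,m)=-(m,n),\qquad(n,m)=-(-n,m-n),\qquad(n,0)=(n,n), \tag{9}$$
$$\sum_j\lambda_j\,(n,j)=0\quad\text{whenever } S\in\pi_2X\text{ and }\lambda(A,S)=\sum_j\lambda_js^j. \tag{10}$$
Here $\lambda$ is the equivariant intersection number. The general definition also involves $w_2$ and projective planes. These add nothing here, because $X$ is spin and $\pi_1X$ has no element of order two.

The invariant is $\tau=\sum_{i,x}\pm(\pm n_i,\pm m_x)$, with signs that will not matter. For $X=S^4$ the same construction gives the total number of points $x$, as an element of $\mathbb Z/2$.

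We prove the second theorem of [L1] in the stronger form established there. The choice of finger move and the map $\varphi$ below are Lightfoot's. A short chain computation and Theorem A replace his unknotting step and his construction of a basis of $\pi_2X$.

**Theorem 2.** *If $\sigma_+(f)=0$, then $f$ is link homotopic to a link map $g$ for which $\tau(g_+)$ is defined, where $g_+=g|_{S^2_+}$ is regarded as a map into $S^4\setminus g(S^2_-)$. Moreover, there is an isomorphism*
$$\varphi\colon\Pi\to(\mathbb Z/2)\,1\oplus(\mathbb Z/2)\,t\qquad\text{with}\qquad\varphi(\tau(g_+))=(1+t)\,\omega_+(f).$$
*In particular, $\tau(g_+)=0$ if and only if $\omega_+(f)=0$.*

*Proof.* Start with a good representative of $f$. Let $\xi$ and $\eta$ be based meridians of $B$ and $A$ respectively. Obtain $g$ by one finger move of $B$ with itself along $\eta$. Such a move adds the relator $\rho=[\xi,\eta\xi\eta^{-1}]$ to $\pi_1(S^4\setminus(A\cup B))$ [C]. The map $g$ is still good and has $\sigma_+=0$, so $\tau(g_+)$ is defined.

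*The group $\Pi$ has at most four elements.* Map the presentation complex of $\langle\xi,\eta\mid\eta,\rho\rangle\cong\mathbb Z$ to $X$. Send the 2-cell $e_\eta$ to a meridian disk meeting $A$ once, and the 2-cell $e_\rho$ to a disk missing $A$. In the universal cover of the complex, reading the word $\rho$ gives
$$\partial e_\rho=(s-s^2+s-1)\,\partial e_\eta .$$
So $e_\rho+(1-s)^2e_\eta$ is a cycle. By the Hurewicz theorem it determines a class $S\in\pi_2X$, and $\lambda(A,S)$ is a unit times $(1-s)^2$.

Applying (10) to the translates of $S$ gives
$$(n,m+2)-2(n,m+1)+(n,m)=0$$
for all $n$ and $m$. By the first relation in (9), the same recurrence holds in $n$. Thus $\Pi$ is generated by the pairs with $n,m\in\{0,1\}$. By (9), $2(0,m)=0$ and $(1,1)=(1,0)=-(0,1)$. Hence $|\Pi|\le4$.

*The isomorphism.* Put $\varphi(n,m)=1$ if $n$ and $m$ are both even, and $\varphi(n,m)=t$ otherwise. This respects (9). To see that it respects (10), it suffices to show that $\sum_{j\text{ odd}}\lambda_j$ and $\sum_{j\text{ even}}\lambda_j$ are even for every $S\in\pi_2X$.

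A local finger move of $A$ adds a disk with $n_i=0$ to a Whitney system, without changing $\lambda(A,S)$. Since $S\cdot S=0$ in $S^4$, cusp moves make the normal bundle of an immersed representative of $S$ trivial. Tubing $S$ into the new disk then gives another Whitney system. This changes $\omega(\mathcal W)$ by one of the two sums, so that sum is even by Theorem A. The other sum is even too, because their total is $A\cdot S=0$.

So $\varphi$ is well defined and onto. Since $|\Pi|\le4$, it is an isomorphism.

*The value of $\tau$.* The number $n+nm+m$ is odd exactly when $n$ and $m$ are not both even. Therefore the coefficient of $t$ in $\varphi(\tau(g_+))$ is $\omega(\mathcal W)=\omega_+(f)$. The sum of the two coefficients is the total number of points $x$ modulo $2$. This is $\tau$ of $A$ as a sphere in $S^4$, and it vanishes because that sphere is null-homotopic. Hence both coefficients equal $\omega_+(f)$. ∎

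## References

- **[C]** A. Casson, *Three lectures on new infinite constructions in 4-dimensional manifolds*, in À la recherche de la topologie perdue, Progr. Math. 62, Birkhäuser, 1986.
- **[FK]** M. Freedman and R. Kirby, *A geometric proof of Rochlin's theorem*, Proc. Sympos. Pure Math. 32, Part 2 (1978), 85–97.
- **[FKV]** S. Finashin, M. Kreck and O. Viro, *Non-diffeomorphic but homeomorphic knottings of surfaces in the 4-sphere*, Lecture Notes in Math. 1346, Springer, 1988.
- **[K]** P. Kirk, *Link maps in the four sphere*, Lecture Notes in Math. 1350, Springer, 1988.
- **[KS]** T. Kálmán and A. Szűcs, *On double points of immersed surfaces*, Topology Appl. 123 (2002), 131–134.
- **[Li]** G.-S. Li, *An invariant of link homotopy in dimension four*, Topology 36 (1997), 881–897.
- **[L1]** A. Lightfoot, *On invariants of link maps in dimension four*, arXiv:1512.09154.
- **[L2]** A. Lightfoot, *The triviality of a certain invariant of link maps in the four-sphere*, arXiv:1609.06166. Published as *Detecting Whitney disks for link maps in the four-sphere*, J. Knot Theory Ramifications (2017), doi:10.1142/S0218216517500778.
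- **[M]** Y. Matsumoto, *Secondary intersectional properties of 4-manifolds and Whitney's trick*, Proc. Sympos. Pure Math. 32, Part 2 (1978), 99–107.
- **[ST1]** R. Schneiderman and P. Teichner, *Higher order intersection numbers of 2-spheres in 4-manifolds*, Algebr. Geom. Topol. 1 (2001), 1–29.
- **[ST2]** R. Schneiderman and P. Teichner, *The group of disjoint 2-spheres in 4-space*, Ann. of Math. 190 (2019); arXiv:1708.00358.
- **[Y]** Y. Yamada, *An extension of Whitney's congruence*, Osaka J. Math. 32 (1995), 185–192.
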